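\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vcentermath]{youngtab}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\mat}{Mat}
\newcommand{\n}{\mathfrak n}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathbb O}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\otn}{\overline{\mathbb O}_\lambda\cap\mathbb T_\mu\cap\mathfrak n}
\newcommand{\new}[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{Generalized orbital varieties and Mirkovi\'c--Vilonen cycles from minors of triangular matrices}
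\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dranowski's theorems that semi-standard Young tableaux label the generalized orbital varieties of a Mirkovi\'c--Vybornov slice, and that these varieties are open pieces of Mirkovi\'c--Vilonen cycles with the expected Lusztig data. The proof rests on listing the minors of a diagonal matrix with one extra row. It also shows that the stratum attached to a tableau is smooth and irreducible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}\label{ss:main}

In this paper we reprove the two main theorems of \cite{Dra19}, the first in a stronger form. All varieties are complex and reduced.

Fix partitions \(\lambda=(\lambda_1\ge\cdots\ge\lambda_m)\) and \(\mu=(\mu_1\ge\cdots\ge\mu_m)\) of \(N\), with zero parts allowed.\footnote{If \(\lambda\) has more than \(m\) nonzero parts, then there are no tableaux, and \(\otn\) is empty by Lemma~\ref{l:type}.}
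We write \(\le\) for the dominance order on vectors in \(\NN^m\) with a given sum, and put \(\rho=(m,m-1,\dots,1)\). The dot product \(\langle\nu,\rho\rangle\) is the sum of the partial sums of \(\nu\), so
\begin{equation}\label{e:rho}
\nu<\nu'\quad\Longrightarrow\quad\langle\nu'-\nu,\rho\rangle\ge1 .
\end{equation}

Tableaux are semi-standard with entries in \(\{1,\dots,m\}\), and \(\cT(\lambda)_\nu\) is the set of those with shape \(\lambda\) and weight \(\nu\in\NN^m\). The entries \(\le b\) of a tableau \(\tau\) fill a shape \(\lambda^{(b)}\in\NN^b\). Recording these shapes identifies tableaux with \new{GT-patterns}, that is, with chains \(\lambda^{(1)}\prec\cdots\prec\lambda^{(m)}\). Here \(\kappa\prec\gamma\), for \(\kappa\in\NN^{b-1}\) and \(\gamma\in\NN^b\), means
\[
\gamma_1\ge\kappa_1\ge\gamma_2\ge\cdots\ge\kappa_{b-1}\ge\gamma_b .
\]

Label the standard basis of \(\CC^N\) as \(e_1^1,\dots,e_1^{\mu_1},\dots,e_m^1,\dots,e_m^{\mu_m}\), put \(e_j^0=0\), and let \(V^{(b)}\) be the span of the \(e_j^k\) with \(j\le b\). Let \(\OO_\lambda\subset\mat(N)\) be the nilpotent orbit of Jordan type \(\lambda\), and \(\n\subset\mat(N)\) the strictly upper-triangular matrices. The \new{Mirkovi\'c--Vybornov slice} \(\TT_\mu\) consists of the matrices which agree with the Jordan matrix \(e_j^k\mapsto e_j^{k-1}\) outside the first \(\min(\mu_i,\mu_j)\) entries of the last row of each block \((i,j)\). Since \(\mu\) is a partition, \(\TT_\mu\cap\n\) is the affine space of operators
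\begin{equation}\label{e:A}
Ae_j^k=e_j^{k-1}+\sum_{i<j}A_{ij}^k\,e_i^{\mu_i}\qquad(1\le j\le m,\ 1\le k\le\mu_j)
\end{equation}
with arbitrary \(A_{ij}^k\in\CC\). For \(\tau\in\cT(\lambda)_\mu\) put
\[
X_\tau=\bigl\{A\in\TT_\mu\cap\n : A|_{V^{(b)}}\in\OO_{\lambda^{(b)}}\text{ for }1\le b\le m\bigr\},\qquad Z_\tau=\overline{X_\tau}.
\]

\begin{maintheorem}\label{t:A}
For each \(\tau\in\cT(\lambda)_\mu\), the variety \(X_\tau\) is smooth and irreducible of dimension \(\langle\lambda-\mu,\rho\rangle\). The map \(\tau\mapsto Z_\tau\) is a bijection from \(\cT(\lambda)_\mu\) to the set of irreducible components of \(\otn\).
\end{maintheorem}

The \(Z_\tau\) are the \new{generalized orbital varieties}. In \cite{Dra19} it is shown that \(X_\tau\) has a single component of maximum dimension, and \(Z_\tau\) is defined as the closure of that component. The irreducibility of \(X_\tau\) is one of the assertions of \cite[Conjecture~1]{Dra19}.

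Now let \(\cO=\CC[[t]]\), \(\cK=\CC((t))\), \(G=GL(m)\) and \(\Gr=G(\cK)/G(\cO)\). Write \(t^\nu\) for the diagonal matrix with entries \(t^{\nu_i}\). Let \(\Gr^\lambda\) be the \(G(\cO)\)-orbit of \(t^\lambda G(\cO)\), and \(S^\nu_-\) the \(U_-(\cK)\)-orbit of \(t^\nu G(\cO)\), where \(U_-\) is the lower unitriangular group. The \new{MV cycles of coweight \((\lambda,\mu)\)} are the irreducible components of \(\overline{\Gr^\lambda\cap S^\mu_-}\).

For \(I\subset\{1,\dots,m\}\), let \(D_I(gG(\cO))\) be the least valuation of a minor of \(g\) with row set \(I\), and let \(D_\varnothing=0\). Write \([a,b]=\{a,a+1,\dots,b\}\). The \new{Lusztig datum} of an MV cycle, for the reduced word \((1,2,\dots,m-1,\dots,1,2,1)\), is the list of generic values on the cycle of
\begin{equation}\label{e:geo}
n_{ab}=D_{[a,b]}-D_{[a+1,b]}-D_{[a,b-1]}+D_{[a+1,b-1]}\qquad(1\le a<b\le m).
\end{equation}
This is the datum of \cite{Kam10}, carried to \(\Gr\) by transposition as in \cite[\S3.2]{Dra19}. The Lusztig datum of a tableau is \(n_{ab}(\tau)=\lambda_a^{(b)}-\lambda_a^{(b-1)}\), the number of entries \(b\) in row \(a\).

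On \(\TT_\mu\cap\n\), the Mirkovi\'c--Vybornov isomorphism is given by \(\psi(A)=\phi(A)G(\cO)\), where \(\phi(A)\) is the lower-triangular \(m\times m\) matrix with
\[
\phi(A)_{jj}=t^{\mu_j},\qquad \phi(A)_{ji}=-\sum_{k=1}^{\mu_j}A_{ij}^k\,t^{k-1}\quad(i<j).
\]

\begin{maintheorem}\label{t:B}
The map \(\psi\) is an isomorphism from \(\otn\) to \(\overline{\Gr^\lambda}\cap S^\mu_-\). For \(\tau\in\cT(\lambda)_\mu\), the image \(\psi(Z_\tau)\) is open and dense in an MV cycle of coweight \((\lambda,\mu)\) whose Lusztig datum is that of \(\tau\). Each MV cycle of this coweight comes from exactly one \(\tau\).
\end{maintheorem}

\begin{example}
Take \(\lambda=(3,2,1)\) and \(\mu=(2,2,2)\). Then
\[
\phi(\otn)=\left\{\begin{pmatrix}t^2&0&0\\ xt&t^2&0\\ yt&zt&t^2\end{pmatrix} : xz=0\right\}.
\]
The tableau \(\young(112,23,3)\) has stratum \(\{z=0,\ x\ne0\}\), and the tableau \(\young(113,22,3)\) has stratum \(\{x=0,\ (y,z)\ne(0,0)\}\). Where \(y\ne0\), formula \eqref{e:geo} gives \((n_{12},n_{13},n_{23})=(1,0,1)\) on the first and \((0,1,0)\) on the second.
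\end{example}

\subsection{Relation to other work}

\subsubsection{The original proof}
The labelling of components by tableaux was stated by Zinn-Justin \cite{ZJ15}. It was proved, together with Theorem~\ref{t:B}, by Dranowski \cite{Dra19,Dra20}, and has been applied in the appendix to \cite{BKK21} and in \cite{BDK23}.

The proof in \cite{Dra19} follows Spaltenstein's method \cite{Spa76} of removing one box at a time. It refines the rank conditions to single boxes, computes each fibre in a Jordan basis, and tracks top-dimensional components with a general result on morphisms with irreducible fibres. The second theorem then draws on the Mirkovi\'c--Vybornov theorem, the dimension theorem of \cite{MV07}, and a density result from \cite{Kam10}.

We remove all copies of the largest entry at once, and work with \(\phi(A)\) in place of \(A\). The conditions on the last row of \(\phi(A)\) are linear, so each step produces an open subset of a vector bundle. None of the three results just named is assumed. Apart from the Smith normal form and basic facts about varieties, we use only the closure relations \eqref{e:closure} and the fact that the complement of an affine open set is a divisor (Theorem~\ref{t:affine}).

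\subsubsection{Polynomial matrices and lattices}
The passage from \(A\) to \(\phi(A)\) is due to Mirkovi\'c and Vybornov \cite{MVy07}, in the form given by Cautis and Kamnitzer \cite{CK18}. Lemmas~\ref{l:type} and~\ref{l:hermite} are its triangular case; compare \cite{BDK23}. Anderson and Kogan \cite{AK04} studied MV cycles in type A through lattices. Kamnitzer \cite[Theorem~4.2]{Kam10} obtained MV cycles as closures of irreducible strata indexed by Lusztig data.

\subsubsection{Invariant factors}
The interlacing in Lemma~\ref{l:row}(a) is classical; see \cite{Sa79,Tho79}. Over a finite field, counting the rows in Lemma~\ref{l:row} is a form of the branching rule for Hall--Littlewood polynomials \cite[Chapters~II and~III]{Mac95}. Van Peski \cite{VP21} uses that rule for corners of \(p\)-adic matrices, and Gaussent and Littelmann \cite{GL12} interpret the resulting tableau formula in \(\Gr\) by means of galleries.

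\subsubsection{Equidimensionality}
To prove Theorem~\ref{t:A} one must exclude components lying inside smaller nilpotent orbits. That there are none also follows from \cite[Theorem~3.2]{MV07}. Our Proposition~\ref{p:dense} borrows from that paper the idea of descending through boundary divisors. The descent is short here because the dimensions of all strata are known beforehand.

\section{Generalized orbital varieties}

\subsection{A triangular description of \texorpdfstring{\(X_\tau\)}{X}}

Let \(g\) be an \(m\times m\) matrix over \(\cO\) with \(\det g\ne0\). By the Smith normal form, \(g\in G(\cO)t^\gamma G(\cO)\) for a unique partition \(\gamma\), which we call the \new{type} of \(g\). It is the Jordan type of \(t\) on \(\cO^m/g\cO^m\), and it is determined by
\begin{equation}\label{e:minors}
\gamma_{r+1}+\cdots+\gamma_m=\text{the least valuation of a minor of \(g\) of size \(m-r\)}\qquad(0\le r<m).
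\end{equation}
In particular \(g\) and \(g^T\) have the same type. If \(\val\det g=|\lambda|\), then \(\gamma\le\lambda\) exactly when, for every \(r\), all minors of size \(m-r\) are divisible by \(t^{\lambda_{r+1}+\cdots+\lambda_m}\). Among such \(g\), the condition \(\gamma=\lambda\) is open.

For any \(\nu\in\NN^m\), not necessarily a partition, let \(H_\nu\) be the affine space of lower-triangular matrices \(g\) over \(\CC[t]\) with
\[
g_{jj}=t^{\nu_j},\qquad \deg g_{ji}<\nu_j\quad(i<j).
\]
Write \(g^{(b)}\) for the top left \(b\times b\) corner of \(g\). For a tableau \(\tau\) of weight \(\nu\), put
\[
H_\tau=\{g\in H_\nu : g^{(b)}\text{ has type }\lambda^{(b)}\text{ for }1\le b\le m\}.
\]
This set is locally closed in \(H_\nu\), by \eqref{e:minors}.

\begin{lemma}\label{l:type}
The map \(\phi\) is an isomorphism \(\TT_\mu\cap\n\to H_\mu\), and the Jordan type of \(A|_{V^{(b)}}\) is the type of \(\phi(A)^{(b)}\). Hence \(\phi(X_\tau)=H_\tau\).
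\end{lemma}

\begin{proof}
The first claim is clear from \eqref{e:A}. Since \(\phi(A)^{(b)}=\phi(A|_{V^{(b)}})\), it is enough to prove the second for \(b=m\). Make \(\CC^N\) an \(\cO\)-module with \(t\) acting as \(A\). By \eqref{e:A} and descending induction on \(k\), the submodule generated by the vectors \(w_j=e_j^{\mu_j}\) contains every \(e_j^k\). Multiplying \eqref{e:A} by \(t^{k-1}\) and summing over \(k\) gives
\[
t^{\mu_j}w_j=\sum_{i<j}\sum_{k}A_{ij}^k\,t^{k-1}w_i,\qquad\text{that is,}\qquad\sum_i\phi(A)_{ji}\,w_i=0 .
\]
So \(\CC^N\) is a quotient of \(\cO^m/\phi(A)^T\cO^m\). The latter has dimension \(\val\det\phi(A)=N\), so the two modules are isomorphic.
\end{proof}

\subsection{Irreducibility of \texorpdfstring{\(X_\tau\)}{X}}

\begin{proposition}\label{p:strata}
For every \(\nu\in\NN^m\), the space \(H_\nu\) is the disjoint union of the \(H_\tau\) over all tableaux \(\tau\) of weight \(\nu\). If \(\tau\) has shape \(\lambda\), then \(H_\tau\) is smooth and irreducible of dimension \(\langle\lambda-\nu,\rho\rangle\).
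\end{proposition}

The proof adds one row at a time. Let \(h\) be a matrix of size \(m-1\) and type \(\kappa\), put \(\kappa_m=0\), and let \(n\ge0\). For a row vector \(p\in\cO^{m-1}\), consider
\[
g_p=\begin{pmatrix}h&0\\ p&t^n\end{pmatrix}.
\]
Column operations show that the type of \(g_p\) depends only on the class of \(p\) in \(E=(\cO/t^n\cO)^{m-1}\).

\begin{lemma}\label{l:row}
\textup{(a)} The type \(\gamma\) of \(g_p\) satisfies \(\kappa\prec\gamma\).

\textup{(b)} Suppose \(\kappa\prec\lambda\) and \(|\lambda|=|\kappa|+n\). The \(p\in E\) with \(\gamma\le\lambda\) form a linear subspace of dimension \(\sum_a(m-a)(\lambda_a-\kappa_a)\), and \(\gamma=\lambda\) for at least one of them.
\end{lemma}

\begin{proof}
For \(x,y\in GL(m-1,\cO)\), replacing \((h,p)\) by \((xhy,py)\) preserves the type of \(g_p\) and acts on \(E\) by a linear automorphism. So we may assume \(h=t^\kappa\). Put \(v_j=\val p_j\in\NN\cup\{\infty\}\).

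Let \(1\le r<m\). Up to sign, a nonzero minor of \(g_p\) of size \(m-r\) is a product of \(m-r-1\) diagonal entries of \(h\) and one more factor. That factor is another diagonal entry of \(h\), or \(t^n\), or an entry \(p_j\) from a column not yet used. The least valuations obtained in these three ways exceed \(\kappa_{r+1}+\cdots+\kappa_{m-1}\) by
\[
\kappa_r,\qquad n,\qquad v_j+\max(0,\kappa_r-\kappa_j),
\]
respectively. Indeed, the best choice of indices for the first \(m-r-1\) entries is \([r+1,m-1]\), except that in the last case \(r\) must replace \(j\) if \(j>r\). So \eqref{e:minors} gives
\begin{equation}\label{e:f}
\sum_{a>r}(\gamma_a-\kappa_a)=f(\kappa_r),\qquad\text{where}\quad f(s)=\min\Bigl\{s,\ n,\ \min_j\bigl(v_j+\max(0,s-\kappa_j)\bigr)\Bigr\}.
\end{equation}
This also holds for \(r=m\), where both sides vanish. For \(r=0\) the sum on the left is \(n\).

(a) First, \(\gamma_1-\kappa_1=n-f(\kappa_1)\ge0\). Next, \(f\) is non-decreasing and \(1\)-Lipschitz, so for \(2\le r\le m\) the number \(\gamma_r-\kappa_r=f(\kappa_{r-1})-f(\kappa_r)\) lies between \(0\) and \(\kappa_{r-1}-\kappa_r\).

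(b) Put \(c_r=\sum_{a>r}(\lambda_a-\kappa_a)\). By \eqref{e:f}, we have \(\gamma\le\lambda\) if and only if \(f(\kappa_r)\ge c_r\) for all \(r\). The relation \(\kappa\prec\lambda\) says that
\[
n\ge c_1\ge\cdots\ge c_m=0\qquad\text{and}\qquad\kappa_1-c_1\ge\cdots\ge\kappa_m-c_m=0 .
\]
Therefore \(c_r\le\min(\kappa_r,n)\) and \(c_r\le c_j+\max(0,\kappa_r-\kappa_j)\) for all \(j\) and \(r\). So if \(v_j\ge c_j\) for all \(j\), then \(f(\kappa_r)\ge c_r\) for all \(r\). The converse holds because \(f(\kappa_j)\le v_j\). The same inequalities show that \(\gamma=\lambda\) when every \(p_j\) equals \(t^{c_j}\). Thus the set in question is \(\bigoplus_{j<m}t^{c_j}\cO/t^n\cO\), and its dimension is
\[
\sum_{j<m}(n-c_j)=\sum_{j<m}\sum_{a\le j}(\lambda_a-\kappa_a)=\sum_a(m-a)(\lambda_a-\kappa_a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:strata}]
By Lemma~\ref{l:row}(a), the types of the corners of any \(g\in H_\nu\) form a GT-pattern, and taking determinants shows that its weight is \(\nu\). This is the first claim.

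For the second we use induction on \(m\). When \(m=1\), \(H_\tau\) is a point. For \(m>1\), let \(\tau'\) be \(\tau\) with its entries \(m\) erased, take \(\kappa=\lambda^{(m-1)}\) and \(n=\nu_m\), and identify \(E\) with the rows of polynomials of degree less than \(n\). Then \(H_\tau\) is an open subset of
\[
B=\{(h,p)\in H_{\tau'}\times E : g_p\text{ has type }\le\lambda\}.
\]
Minors of \(g_p\) are affine-linear in \(p\). So by \eqref{e:minors}, \(B\) is cut out by linear equations in \(p\) whose coefficients are regular functions of \(h\). By Lemma~\ref{l:row}(b), these equations are homogeneous and of constant rank. Hence \(B\) is a vector bundle over \(H_{\tau'}\), and is smooth and irreducible by induction. By the same lemma, its open subset \(H_\tau\) is nonempty.

The rank of \(B\) is the sum of \(m-a\) over the entries \(m\) of \(\tau\), where \(a\) is the row of the entry. By induction, \(\dim H_\tau\) is therefore the sum of \((\text{entry}-\text{row})\) over all boxes of \(\tau\). This equals \(\sum_i i\nu_i-\sum_i i\lambda_i=\langle\lambda-\nu,\rho\rangle\).
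\end{proof}

\subsection{Decomposing \texorpdfstring{\(\otn\)}{the intersection}}

The spaces \(H_\nu\) with \(|\nu|=N\) fit together into a projective variety. Let \(\Gr_N\) be the set of submodules \(L\subset\cO^m\) of codimension \(N\). They all contain \(t^N\cO^m\), so \(\Gr_N\) is a closed subvariety of a Grassmannian of subspaces of \((\cO/t^N\cO)^m\). As usual, we regard it as a closed subvariety of \(\Gr\) by identifying \(gG(\cO)\) with \(g\cO^m\). For \(L\in\Gr_N\), the number \(D_I(L)\) is the codimension of the projection of \(L\) to \(\cO^I\). Hence the sets \(\{D_I\ge k\}\) are closed.

\begin{lemma}[Hermite normal form]\label{l:hermite}
The maps \(g\mapsto g\cO^m\) identify the \(H_\nu\), for \(|\nu|=N\), with locally closed subvarieties which partition \(\Gr_N\). Moreover \(\overline{H_\nu}\subset\bigcup_{\nu'\ge\nu}H_{\nu'}\).
\end{lemma}

\begin{proof}
Given \(L=g\cO^m\), column operations make \(g\) lower triangular with diagonal entries \(t^{\nu_j}\). For \(j=2,\dots,m\) in turn, use column \(j\) to reduce the rest of row \(j\) modulo \(t^{\nu_j}\). Now \(g\in H_\nu\). Since \(D_{[1,b]}(L)=\nu_1+\cdots+\nu_b\), the module \(L\) determines \(\nu\). It also follows that the image of \(H_\nu\) is locally closed, with closure as claimed.

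Let \(\varepsilon_1,\dots,\varepsilon_m\) be the standard basis of \(\cO^m\). The same reduction shows that the \(N\) monomials \(t^k\varepsilon_j\) with \(k<\nu_j\) span \(\cO^m/L\), so they are a basis. Column \(i\) of \(g\) is \(t^{\nu_i}\varepsilon_i\) minus its expansion in this basis. The coefficients of that expansion are regular functions on the chart of the Grassmannian where these monomials form a basis of the quotient. So the morphism \(g\mapsto g\cO^m\) has a regular inverse on its image.
\end{proof}

From now on we view \(H_\nu\) and \(H_\tau\) inside \(\Gr_N\), and take their closures there. The orbit \(\Gr^\gamma\) consists of the \(g\cO^m\) with \(g\) of type \(\gamma\). By Proposition~\ref{p:strata}, it is the union of the finitely many \(H_\tau\) with \(\tau\) of shape \(\gamma\) and any weight. We need the standard closure relations
\begin{equation}\label{e:closure}
\overline\OO_\lambda=\bigcup_{\gamma\le\lambda}\OO_\gamma,\qquad\overline{\Gr^\lambda}=\bigcup_{\gamma\le\lambda}\Gr^\gamma,
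\end{equation}
where \(\gamma\) runs over partitions of \(N\), with at most \(m\) parts in the second union. We also need the following general fact.

\begin{theorem}[{\cite[Corollaire~21.12.7]{EGA}}]\label{t:affine}
If \(U\) is a nonempty affine open subset of an irreducible projective variety \(Y\), then every irreducible component of \(Y\setminus U\) has dimension \(\dim Y-1\).
\end{theorem}

\begin{proposition}\label{p:dense}
Every \(L\in\overline{\Gr^\lambda}\cap H_\mu\) lies in \(\overline{H_\tau}\) for some \(\tau\in\cT(\lambda)_\mu\).
\end{proposition}

\begin{proof}
Since \(L\in\overline{\Gr^\lambda}\), we have \(L\in\overline{H_\tau}\) for some \(\tau\) of shape \(\lambda\). Choose such a \(\tau\) with \(\dim H_\tau\) as small as possible, and suppose that its weight \(\nu\) is not \(\mu\).

The set \(\overline{H_\tau}\cap H_\nu\) is open in \(\overline{H_\tau}\). It is closed in \(H_\nu\), hence affine, and it does not contain \(L\). By Theorem~\ref{t:affine}, \(L\) lies in an irreducible set \(C\subset\overline{H_\tau}\setminus H_\nu\) of dimension \(\dim H_\tau-1\). By \eqref{e:closure} and Lemma~\ref{l:hermite}, \(C\) is covered by finitely many \(H_\sigma\), each with \(\sigma\) of some shape \(\gamma\le\lambda\) and some weight \(\nu'>\nu\). So \(C\subset\overline{H_\sigma}\) for one of them, and Proposition~\ref{p:strata} gives
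\[
\dim H_\tau-1\le\dim H_\sigma=\dim H_\tau-\langle\lambda-\gamma,\rho\rangle-\langle\nu'-\nu,\rho\rangle .
\]
By \eqref{e:rho}, this forces \(\gamma=\lambda\) and \(\dim H_\sigma=\dim H_\tau-1\). As \(L\in\overline{H_\sigma}\), this contradicts the choice of \(\tau\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
The statement about \(X_\tau\) follows from Lemma~\ref{l:type} and Proposition~\ref{p:strata}. By Lemmas~\ref{l:type} and~\ref{l:hermite} and by \eqref{e:closure}, the map \(\psi\) is an isomorphism \(\TT_\mu\cap\n\to H_\mu\) with
\begin{equation}\label{e:psi}
\psi(\otn)=\overline{\Gr^\lambda}\cap H_\mu,\qquad\psi(Z_\tau)=\overline{H_\tau}\cap H_\mu .
\end{equation}
So Proposition~\ref{p:dense} shows that \(\otn\) is the union of the \(Z_\tau\) for \(\tau\in\cT(\lambda)_\mu\). These sets are closed, irreducible and of equal dimension. They are distinct, because the \(X_\tau\) are disjoint and each is open and dense in its closure. Hence they are the irreducible components.
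\end{proof}

\section{Mirkovi\'c--Vilonen cycles}

\subsection{The Mirkovi\'c--Vybornov isomorphism}

If \(g\in H_\nu\), then \(gt^{-\nu}\in U_-(\cK)\), so \(H_\nu\subset S^\nu_-\). The orbits \(S^\nu_-\) are disjoint, because \(D_{[1,b]}=\nu_1+\cdots+\nu_b\) on \(S^\nu_-\). Lemma~\ref{l:hermite} therefore gives \(S^\mu_-\cap\Gr_N=H_\mu\). Consequently
\begin{equation}\label{e:S}
\overline{\Gr^\lambda}\cap S^\mu_-=\overline{\Gr^\lambda}\cap H_\mu,\qquad\Gr^\lambda\cap S^\mu_-=\bigsqcup_{\tau\in\cT(\lambda)_\mu}H_\tau .
\end{equation}
The \(H_\tau\) in this union are locally closed, irreducible and of equal dimension. So their closures are the MV cycles of coweight \((\lambda,\mu)\), each occurring once.

\subsection{Equal Lusztig data}

\begin{lemma}\label{l:generic}
For \(1\le a\le b\le m\), we have \(D_{[a,b]}=\lambda^{(b)}_a+\cdots+\lambda^{(b)}_b\) on a dense open subset of \(H_\tau\).
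\end{lemma}

\begin{proof}
Call the right-hand side \(s\), put \(k=b-a+1\), and let \(g\in H_\tau\). A nonzero minor of \(g\) with rows in \([1,b]\) is a minor of \(g^{(b)}\). By \eqref{e:minors}, the least valuation of such a minor of size \(k\) is \(s\). So \(D_{[a,b]}\ge s\) on \(H_\tau\), with equality on an open subset. Since \(H_\tau\) is irreducible, it is enough to find one point of this subset.

If \(u\in GL(m,\CC)\) is lower triangular, then \(ug\cO^m\in H_\tau\). Indeed, the Hermite normal form of \(ug\) is \(ugu'\) for some lower-triangular \(u'\in G(\cO)\), and its corners \(u^{(c)}g^{(c)}u'^{(c)}\) have the same types as those of \(g\).

Choose a minor \(\Delta\) of \(g^{(b)}\) of size \(k\) and valuation \(s\), with rows \(i_a<\cdots<i_b\) and column set \(J\). Then \(i_j\le j\) for all \(j\). So, in terms of matrix units, \(u=1+x\sum_{j=a}^bE_{j,i_j}\) is lower triangular, and it is invertible for \(x\in\CC\setminus\{-1\}\). For \(j\in[a,b]\), row \(j\) of \(ug\) is row \(j\) of \(g\) plus \(x\) times row \(i_j\). The minor of \(ug\) with rows \([a,b]\) and columns \(J\) is thus a polynomial in \(x\) in which \(x^k\) has coefficient \(\Delta\). Its coefficient of \(t^s\) is therefore nonzero for all but finitely many \(x\), and for these \(D_{[a,b]}(ug\cO^m)=s\).
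\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
By \eqref{e:psi} and \eqref{e:S}, \(\psi\) is an isomorphism from \(\otn\) to \(\overline{\Gr^\lambda}\cap S^\mu_-\). It carries \(Z_\tau\) to the dense open subset \(\overline{H_\tau}\cap H_\mu\) of the MV cycle \(\overline{H_\tau}\), and we have seen that each MV cycle occurs once. By Lemma~\ref{l:generic}, on a dense open subset of \(\overline{H_\tau}\) we have
\[
D_{[a,b]}-D_{[a+1,b]}=\lambda_a^{(b)},\qquad D_{[a,b-1]}-D_{[a+1,b-1]}=\lambda_a^{(b-1)}\qquad(1\le a<b\le m).
\]
Subtracting, the generic value of \eqref{e:geo} is \(\lambda_a^{(b)}-\lambda_a^{(b-1)}=n_{ab}(\tau)\).
\end{proof}

\end{document}
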